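\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\oo}{\mathcal O}
\newcommand{\pr}{\mathbb P}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\End}{\mathcal End}

\title{The optimal slope inequality for canonical fibrations of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon X\to B$ be a fibration of an $n$-fold over a curve, whose general fibre $F$ is embedded by its canonical system. When this embedding is GIT semistable, the slope of $f$ is at least $n\,K_F^{n-1}/p_g(F)$. We determine what remains of this bound, in large dimension, without the stability assumption: the best constant that can replace $n$ lies between $1$ and $1+O(\log n/n)$. For smooth $X$ and $F$ the best constant is smaller than $n$ for every $n\geq3$, and is $O(\log n)$. We also show that in every dimension at least two there are infinitely many components of the moduli space whose general member has very ample canonical bundle and Chow unstable canonical image. This answers a question of Barja and Stoppino.
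\end{abstract}

{\small {\it MSC:} Primary 14D06, Secondary 14J10, 14L24}

\section{Introduction and preliminaries}

Consider a surjective morphism with connected fibres $f\colon X\to B$ from a complex projective variety of dimension $n$ to a smooth curve. Let $F$ be a general fibre and $K_f=K_X-f^*K_B$. We call $f$ a \emph{canonical fibration} if $X$ has Gorenstein canonical singularities, $K_f$ is nef, $\deg f_*\omega_f>0$ and $K_F$ is very ample. Its \emph{slope} and its \emph{normalized slope} are
$$s(f)=\frac{K_f^n}{\deg f_*\omega_f},\qquad \gamma(f)=\frac{p_g(F)}{K_F^{n-1}}\,s(f).$$
Let $\gamma_n$ be the infimum of $\gamma(f)$ over all canonical fibrations of dimension $n$, and $\gamma_n^{\rm sm}$ the infimum over those with $X$ smooth.

For $n=2$ the slope inequality $s(f)\geq4-4/g$ of Xiao \cite{X} and Cornalba--Harris \cite{CH} reads $\gamma(f)\geq2$. Its expected analogue in higher dimension is $\gamma(f)\geq n$, that is
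\begin{equation}\label{expected}
K_f^n\geq n\,\frac{K_F^{n-1}}{p_g(F)}\deg f_*\omega_f .
\end{equation}
The evidence for it comes from Geometric Invariant Theory.

\medskip
\noindent{\it (Cornalba--Harris \cite{CH}, Barja--Stoppino \cite{BS}, Bost \cite{Bost}) Inequality (\ref{expected}) holds if $K_f$ is relatively very ample and the canonical image of $F$ is Hilbert semistable, or just Chow semistable.}
\medskip

Barja and Stoppino applied this to fibrations in hypersurfaces, and pointed out that it is not known whether a general surface of general type satisfies the stability assumption \cite{BS}. In \cite{BS2} they proposed (\ref{expected}) as a conjecture, without any such assumption. Hu and Zhang \cite{HZ} then found fibred threefolds of slope $4/3$, which violate it. Their fibres have $K_F^2=1$ and $p_g=2$, so the canonical map is not even generically finite, and the GIT method does not apply to them. Further examples of small slope, and general lower bounds not involving the volume of the fibre, are due to Codogni, Tasin and Viviani \cite{CTV}. As far as we know, the case of canonically embedded fibres, for which the method was designed, remained open.

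\medskip

An elementary argument (Proposition \ref{trivial}) gives $\gamma(f)\geq1$. It uses nothing about the canonical map. Our main result, proved in Section 3, is that in large dimension this bound cannot be improved.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all large $n$
$$1\leq\gamma_n\leq1+C\,\frac{\log n}{n}.$$
The upper bound is also attained by fibrations with smooth total space and nef $K_f$, whose general fibre has a base-point-free and birational canonical system.
\end{theorem}

So (\ref{expected}) fails by the largest possible factor, $(1-o(1))\,n$. Asking for smoothness and very ampleness together does not restore it.

\begin{theorem}\label{smooth}
\quad
\begin{itemize}
\item[i)] For every $n\geq3$ we have $\gamma_n^{\rm sm}<n$. In particular $\gamma_3^{\rm sm}\leq124/45$.
\item[ii)] We have $\gamma_n^{\rm sm}=O(\log n)$. This holds even for fibrations in which $K_F$ is $a$ times a very ample divisor, with $a$ of order $n/\log n$.
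\end{itemize}
\end{theorem}

In Section 4 we show that the fibres used in part i) are general in moduli. This gives a negative answer to the question raised in \cite{BS}.

\begin{theorem}\label{moduli}
For every $d\geq2$, the moduli space of canonically polarized manifolds of dimension $d$ has infinitely many irreducible components whose general member has very ample canonical bundle and Chow unstable canonical image. For $d=2$ there is such a component with $p_g=8t-3$ and $K^2=24t-16$ for every $t\geq3$.
\end{theorem}

The idea is the following. The number $\gamma(f)/n$ is the quotient of two averages of the same weight, one taken against the volume of $F$ and the other over a basis of $H^0(F,K_F)$. We take $F$ fibred over an auxiliary $k$-fold $Y$, in varieties having one canonical form of very high weight. If $k$ is about $\log n$, almost all canonical forms of $F$ come from this single form. A suitable amount of positivity in $K_Y$ prevents the volume from concentrating in the same way.

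Families with a prescribed weighted leading equation go back to Pinkham \cite{P}, and related constructions underlie the threefolds of Kobayashi \cite{Ko} and of \cite{HZ}. That unstable bundles give unstable projective varieties was shown by Morrison \cite{Mor} for ruled surfaces.

\section{The slope of weighted fibrations}

We begin with the lower bound, which is the first step of Xiao's method and is well known (see \cite{X}, \cite{CTV}).

\begin{proposition}\label{trivial}
Every canonical fibration satisfies $\gamma(f)\geq1$.
\end{proposition}
\begin{proof}
Let $E$ be the first piece of the Harder--Narasimhan filtration of $f_*\omega_f$. Take a rational number $\mu<\deg f_*\omega_f/p_g(F)$ and a point $p\in B$. For $m$ large and divisible, $(\sym^mE)(-m\mu p)$ is semistable of large slope, hence globally generated. The map $\sym^mE\to f_*\omega_f^m$ is non-zero because $F$ is integral. So $K_f-\mu F$ is numerically equivalent to an effective $\mathbb Q$-divisor. As $K_f$ is nef, we get $K_f^n\geq\mu K_F^{n-1}$.
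\end{proof}

We use the following notation in the rest of the paper. Let $Y$ be a smooth projective variety of dimension $k\geq1$ and $L$ a very ample divisor on it. We assume that $K_Y+L$ is very ample and that
$$K_Y+L\equiv bL$$
for some rational number $b>0$. Put $T=Y\times\pr^1$. Let $h$ be the class of a fibre of $T\to\pr^1$, and let $M=L+h$. Pull-backs are omitted from the notation. For a projective bundle $\pi\colon\pr(\cE)\to T$ with tautological class $\xi$, our convention is $\pi_*\oo(\xi)=\cE$.

Let $l,a$ be positive integers. A \emph{weighted family of type $(l,a)$} is a surjective morphism $\pi\colon X\to T$ with connected fibres, where $X$ is a projective variety of dimension $n=l+k+1$ with Gorenstein canonical singularities, satisfying the following conditions.

\smallskip
(1) The divisor $K_{X/T}+K_Y$ is very ample.

(2) For $D=K_{X/T}-M$ there is $v>0$ such that $\pi_*(D^{l+i})=v\,(aM)^i$ for all $i\geq0$.

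(3) We have $\pi_*\omega_{X/T}=\bigoplus_w\oo_T((w+1)M)$, where $w$ runs over a finite list of non-negative integers, called the \emph{weights}.
\smallskip

Let $f\colon X\to\pr^1$ be the induced morphism. Then $K_f=K_{X/T}+K_Y$, and
\begin{equation}\label{hodge}
f_*\omega_f=\bigoplus_w\oo_{\pr^1}(w+1)^{\oplus p_w},\qquad p_w=h^0(Y,K_Y+(w+1)L)>0.
\end{equation}
Hence $f$ is a canonical fibration. All sums over $w$ count the weights with their repetitions.

\begin{proposition}\label{formula}
For a weighted family of type $(l,a)$, put $\rho(z)=(1-z)^{l-1}(b+az)^k$. Then $\gamma(f)=nI/J$, where
$$I=\frac{\int_0^1(1+az)\rho(z)\,dz}{\int_0^1\rho(z)\,dz},\qquad J=\frac{\sum_w(w+1)p_w}{\sum_wp_w}.$$
\end{proposition}
\begin{proof}
By (\ref{hodge}), $J=\deg f_*\omega_f/p_g(F)$. We have $l\int_0^1z^i(1-z)^{l-1}dz=\binom{l+i}{i}^{-1}$. So for any divisor class $\Lambda$ on $T$, condition (2) gives
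\begin{align*}
\pi_*(D+\Lambda)^{l+m}&=v\sum_{i=0}^m\binom{l+m}{l+i}(aM)^i\Lambda^{m-i}\\
&=vl\binom{l+m}{m}\int_0^1(\Lambda+azM)^m(1-z)^{l-1}dz.
\end{align*}
Now $K_f\equiv D+\Lambda$ with $\Lambda=bL+h$, and $\Lambda+azM=(b+az)L+(1+az)h$. Taking $m=k$ and intersecting with $h$, and then taking $m=k+1$, we find
\begin{equation}\label{volumes}
K_F^{n-1}=A\int_0^1\rho(z)\,dz,\qquad K_f^n=nA\int_0^1(1+az)\rho(z)\,dz,
\end{equation}
where $A=vl\binom{n-1}{k}L^k$.
\end{proof}

The next lemma describes the base that we shall use in large dimension.

\begin{lemma}\label{base}
Let $\Gamma$ be a smooth plane curve of degree $a+2$. Let $Y=\Gamma^k$, and let $L$ be the sum of the pull-backs of $\oo_\Gamma(1)$. For a weighted family of type $(l,a)$ with $k\leq l$, we have
$$p_w=\Big(\frac{a+2}{2}\Big)^k(a+1+2w)^k,\qquad I\leq1+\frac{a}{n-2k}.$$
\end{lemma}
\begin{proof}
Here $K_Y+L=aL$, so $Y$ satisfies our assumptions with $b=a$. The value of $p_w$ follows from Riemann--Roch on $\Gamma$ and the K\"unneth formula. For $0\leq z\leq1$,
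\begin{align*}
\frac{d}{dz}\big(z(1-z)\rho(z)\big)&=\Big(1-(l+1)z+k\,\frac{z(1-z)}{1+z}\Big)\rho(z)\\
&\leq\big(1-(l+1-k)z\big)\rho(z).
\end{align*}
The left hand side has integral zero. Therefore $(l+1-k)\int z\rho\leq\int\rho$. It remains to note that $l+1-k=n-2k$.
\end{proof}

\section{The optimal constant}

By Lemma \ref{base}, $nI$ is at most about $a+n$ when $k$ is small compared with $n$. To make $\gamma(f)$ close to $1$ we thus need weighted families in which $a$ is much larger than $n$, and $J$ is close to $a$.

Fix $c\in\{1,2\}$ and an integer $e\geq4$, and put $l=c(e-1)-2$. Let
$$\cE=\oo_T^{\oplus l}\oplus\bigoplus_{j=0}^c\oo_T(e^jM),\qquad P=\pr(\cE).$$
The class $\xi$ is base-point-free. The summands of $\cE$ define homogeneous coordinates
$$x_1,\dots,x_l\in H^0(P,\xi),\qquad y_j\in H^0(P,\xi-e^jM)\quad(0\leq j\leq c).$$
Choose general sections $g_1,\dots,g_c$ of $(e-1)\xi$, and define $X\subset P$ by the equations
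\begin{equation}\label{equations}
y_{j-1}^{\,e}=y_j\,g_j\qquad(1\leq j\leq c).
\end{equation}
The $j$-th equation is a section of $e\xi-e^jM$.

\begin{proposition}\label{construction}
The morphism $X\to T$ is a weighted family of type $(l,e^c)$, with $v=e^c$. Its weights are $0$, repeated $l$ times, and $1,e,\dots,e^c$. The variety $X$ has a projective crepant resolution, and it is smooth if $c=1$ and $e=4$.
\end{proposition}
\begin{proof}
We first study the singularities. Consider the affine scheme
$$V=\{y_{j-1}^{\,e}=y_ju_j,\ 1\leq j\leq c\}\subset\mathbb A^{2c+1}.$$
Its ring is obtained from $\mathbb C[y_0]$ by repeating the operation $R\mapsto R[y,u]/(yu-\chi^m)$, where $\chi^m$ is a monomial of $R$. If $R$ is the semigroup ring of the lattice points of a cone $\sigma$, the new ring is that of the cone
$$\{(p,i)\ :\ p\in\sigma,\ p+im\in\sigma\}.$$
So $V$ is a normal toric variety of dimension $c+1$. Being a complete intersection, it is Gorenstein, and hence it has canonical singularities. By \cite{DHZ}, it has a torus-equivariant projective crepant resolution.

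Now regard $u_1,\dots,u_c$ as the tautological sections on the total space of $\oo_P((e-1)\xi)^{\oplus c}$, and let $\cV$ be defined there by the same equations as $V$. Locally over $T$, the variety $\cV$ is the quotient of an open subset of $T\times\mathbb A^l\times V$ by a free action of $\mathbb G_m$. This action and the transition functions are diagonal, so they act on $V$ through its torus. Thus $\cV$ also has Gorenstein canonical singularities and a projective crepant resolution.

The scheme $X$ is cut out in $\cV$ by the sections $u_j-g_j$. The $j$-th one is a general member of the base-point-free system spanned by $u_j$ and $H^0(P,(e-1)\xi)$. We apply Bertini's theorem and adjunction to $\cV$ and to its resolution (cf.\ \cite{KM}, Lemma 5.17). It follows that $X$ is normal, of pure codimension $c$ in $P$, with Gorenstein canonical singularities and a projective crepant resolution. Every fibre of $X\to T$ is an intersection of $c$ hypersurfaces in $\pr^{l+c}$, so it is non-empty and connected. Hence $X$ is irreducible.

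If $c=1$ and $e=4$, then $l=1$, and $\cV$ is singular only where $y_0=y_1=u_1=0$. On this locus $g_1$ is a non-zero constant multiple of $x_1^3$, so it vanishes nowhere. Therefore $X$ avoids the locus and is smooth.

\smallskip
We turn to conditions (1)--(3). By adjunction,
$$K_{X/T}=\big(ce-(l+c+1)\big)\xi+\Big(\sum_{j=0}^ce^j-\sum_{j=1}^ce^j\Big)M=\xi+M.$$
So $D=\xi$. The divisor $\xi+M+K_Y$ is the tautological class of $\cE(M+K_Y)$, a direct sum of very ample line bundles. This gives (1).

The Segre class formula for $\cE$ gives
$$\sum_{i\geq0}\pi_*\big(\xi^{l+i}\cdot[X]\big)=\frac{\prod_{j=1}^c(e-e^jM)}{\prod_{j=0}^c(1-e^jM)}=\frac{e^c}{1-e^cM},$$
which is (2).

Finally, resolve $\oo_X(\xi+M)$ by the Koszul complex of (\ref{equations}). Its $j$-th term is a sum of line bundles of degree $1-je$ on the fibres $\pr^{l+c}$. For $0<j<c$ this term has no direct images. For $j=c$ the degree is $-(l+c+1)$, and only $R^{l+c}\pi_*$ is non-zero. Since $l\geq1$, we obtain $\pi_*\omega_{X/T}=\cE(M)$, which is (3).
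\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Proposition \ref{trivial}. For $n$ large, choose an integer $k$ with
$$2\log_2n\leq k\leq2\log_2n+2$$
such that $l=n-1-k$ is even. Put $c=2$, $e=(l+4)/2$ and $a=e^2$. Apply Proposition \ref{construction} with the base $Y$ of Lemma \ref{base}.

Apart from $a$, there are $l+2\leq n$ weights, and each of them is at most $e$. For such a weight $w$, and $e\geq5$,
$$\frac{p_w}{p_a}\leq\Big(\frac{(e+1)^2}{3e^2+1}\Big)^k\leq2^{-k}\leq\frac1{n^2}.$$
Hence $\sum_wp_w\leq(1+1/n)\,p_a$, and $J\geq(a+1)\,n/(n+1)$. By Proposition \ref{formula} and Lemma \ref{base},
$$\gamma(f)\leq\frac{n+1}{n-2k}+\frac{n+1}{e^2}=1+O\Big(\frac{\log n}{n}\Big).$$

Replacing $X$ by its crepant resolution changes neither $K_f^n$, nor $K_F^{n-1}$, nor $f_*\omega_f$. The canonical map of the new general fibre is its birational morphism onto $F$. This proves the last assertion.
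\end{proof}

For smooth canonical models we use hypersurfaces instead. There is now no gap below the top weight, so we need a base of larger dimension.

\begin{proof}[Proof of Theorem \ref{smooth}, ii)]
For $n$ large, put
$$k=\lfloor n/4\rfloor,\qquad l=n-1-k,\qquad a=\Big\lfloor\frac{k}{2\log(2n)}\Big\rfloor,$$
and take $Y$ as in Lemma \ref{base}. Let $\cE=\oo_T^{\oplus(l+1)}\oplus\oo_T(M)$. Let $X\subset\pr(\cE)$ be a general member of the base-point-free system $|(l+2+a)\xi|$. It is smooth, and it has connected fibres over $T$. Computing as above, we find $K_{X/T}=a\xi+M$ and
$$\pi_*\big(\xi^{l+i}\cdot[X]\big)=(l+2+a)M^i,\qquad\pi_*\omega_{X/T}=(\sym^a\cE)(M).$$
The divisor $K_f=(a-1)\xi+(\xi+M+K_Y)$ is very ample. So $X$ is a weighted family of type $(l,a)$. Moreover $K_F=a(\xi+L)_{|F}$, and $(\xi+L)_{|F}$ is very ample.

The weight $a-i$ occurs $\binom{l+i}{i}\leq n^i$ times, and
$$\frac{p_{a-i}}{p_a}=\Big(1-\frac{2i}{3a+1}\Big)^k\leq\exp\Big(-\frac{ik}{2a}\Big)\leq(2n)^{-i}.$$
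Thus $\sum_wp_w\leq2p_a$ and $J\geq(a+1)/2$. We conclude that
$$\gamma(f)\leq\frac{2n}{a}+\frac{2n}{n-2k}=O(\log n).$$
\end{proof}

\section{Canonical manifolds which are generically unstable}

In this section we take $Y=\pr^k$ and $L=\oo(t)$, with $t\geq k+2$, so that $b=1-(k+1)/t$. We apply Proposition \ref{construction} with $c=1$ and $e=4$. This gives a smooth variety $X$ of dimension $n=k+2$. It is fibred over $\pr^k\times\pr^1$ in the plane quartics $y_0^4=y_1g_1$, which have a hyperflex at $y_0=y_1=0$. The type is $(1,4)$ and the weights are $0,1,4$.

\begin{proof}[Proof of Theorem \ref{smooth}, i)]
Let $t\to\infty$. Then $b\to1$, and $p_w=\binom{(w+1)t-1}{k}$ is asymptotic to $(w+1)^kt^k/k!$. By Proposition \ref{formula},
$$\gamma(f)\longrightarrow(k+1)\cdot\frac{5^{k+2}-1}{5^{k+1}-1}\cdot\frac{1+2^k+5^k}{1+2^{k+1}+5^{k+1}}.$$
For $k=1$ the limit is $124/45<3$. For $k\geq2$, the product of the two fractions is at most
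$$\Big(1+\frac1{5^k}\Big)\Big(1+\frac{1+2^k}{5^k}\Big)\leq1+2\Big(\frac25\Big)^k<1+\frac1{k+1}.$$
So the limit is smaller than $k+2=n$.
\end{proof}

\begin{example}\label{threefold}
For $k=1$, formulas (\ref{hodge}) and (\ref{volumes}) give
$$p_g(F)=8t-3,\qquad K_F^2=24t-16,$$
$$\deg f_*\omega_f=30t-8,\qquad K_f^3=248t-144.$$
The fibres lie on the Castelnuovo line $K^2=3p_g-7$, studied in \cite{AK}. We have
$$3K_F^2\deg f_*\omega_f-p_g(F)K_f^3=176t^2-120t-48,$$
so (\ref{expected}) fails for every $t\geq3$. For $t=3$ the fibre is a smooth canonical surface of degree $56$ in $\pr^{20}$. The slope is $300/41$, whereas (\ref{expected}) predicts at least $8$.
\end{example}

To prove Theorem \ref{moduli} we must check that every small deformation of $F$ has the same form as $F$. The delicate case is that of surfaces, because the ambient scroll deforms to a more balanced one.

From now on $\cE=\oo\oplus\oo(t)\oplus\oo(4t)$ is a bundle on $\pr^k$, and $Q=\pr(\cE)$ has coordinates $x,y_0,y_1$. Every quartic monomial of weight at least $4$ is $y_0^4$ or a multiple of $y_1$. Hence $F$ is a general member of the complete system $|4\xi-4L|$ on $Q$. Write its equation as
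$$\Phi=y_0^4-y_1g.$$
The coefficient of $x^3$ in $g$ is a non-zero constant $\lambda$.

\begin{proposition}\label{complete}
Every small deformation of $F$ is isomorphic to a member of $|4\xi-4L|$.
\end{proposition}
\begin{proof}
Let $N=\oo_F(F)$. As $\oo_Q$ has no higher cohomology, $H^0(Q,\oo(F))\to H^0(N)$ is surjective, and
$$H^1(N)=H^1(Q,\oo(F))=H^1\big(\pr^k,(\sym^4\cE)(-4t)\big).$$
By the completeness theorem of Kodaira and Spencer \cite{KS}, it is enough to show that $H^0(N)\to H^1(T_F)$ is surjective. Equivalently, we must show that $H^1({T_Q}_{|F})\to H^1(N)$ is injective.

The variety $Q$ is toric of dimension $k+2$, and $K_Q+F$ is ample. By Serre duality and Bott vanishing (\cite{CLS}, Theorem 9.3.1),
$$H^2(T_Q(-F))^\vee=H^k(\Omega^1_Q(K_Q+F))=0.$$
So $H^1(T_Q)\to H^1({T_Q}_{|F})$ is surjective. Since $H^1(T_{\pr^k})=0$, the relative Euler sequence shows that $H^1(\End\,\cE)\to H^1(T_Q)$ is surjective too. It is therefore enough to prove that the composition
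\begin{equation}\label{obstruction}
H^1(\pr^k,\End\,\cE)\longrightarrow H^1\big(\pr^k,(\sym^4\cE)(-4t)\big)
\end{equation}
is injective. This map is induced by applying an endomorphism to $\Phi$ as a derivation.

For $k\geq2$ the source of (\ref{obstruction}) is zero. For $k=1$ it is $H^1(G)$, where
$$G=\oo(-t)\oplus\oo(-3t)\oplus\oo(-4t)$$
is the sum of the summands of $\End\,\cE$ spanned by $x\,\partial/\partial y_0$, $y_0\,\partial/\partial y_1$ and $x\,\partial/\partial y_1$. The summands of $(\sym^4\cE)(-4t)$ spanned by $xy_0^3$, $x^3y_0$ and $x^4$ form another copy of $G$. Projecting onto it, we get an endomorphism of $G$. It is triangular for degree reasons, and its diagonal entries are $4,-\lambda,-\lambda$. Hence it is an automorphism, and (\ref{obstruction}) is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Take $k=d-1$. Let $t$ be large, or any $t\geq3$ if $d=2$. Then $K_f$ is very ample and (\ref{expected}) fails. By the theorem of Cornalba--Harris and Bost recalled in the introduction, the canonical image of $F$ is Chow unstable.

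By Proposition \ref{complete}, the image of the open set of smooth members of $|4\xi-4L|$ contains a non-empty open subset of the moduli space. Its closure is therefore an irreducible component. Different values of $t$ give different values of $p_g(F)$, hence different components. The invariants for $d=2$ are those of Example \ref{threefold}.
\end{proof}

\begin{remark}
The results above identify the optimal constant only asymptotically. We have not determined $\gamma_n$ for any fixed $n\geq3$, and we do not know whether $\gamma_n^{\rm sm}$ is bounded. What they do show is that a bound of the strength of (\ref{expected}) needs a hypothesis on the fibre that goes beyond very ampleness of $K_F$ and generality in moduli.
\end{remark}

\end{document}
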